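\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\def\rr{\mathbb R}\def\zz{\mathbb Z}\def\nn{\mathbb N}
\def\cx{\mathcal X}\def\cd{\mathcal D}\def\cn{\mathcal N}\def\cf{\mathcal F}
\def\ce{\mathcal E}\def\cl{\mathcal L}\def\cu{\mathcal U}\def\cR{\mathcal R}
\def\cm{\mathcal M}\def\cw{\mathcal W}
\def\ls{\lesssim}\def\one{\mathbf 1}\def\ez{\varepsilon}
\def\hm{\dot M^{1,p}(\cx)}\def\sq{\dot f^1_{p,2}}
\DeclareMathOperator{\Lip}{Lip}\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

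\title{\bf\Large Triebel--Lizorkin Characterization of First Order Haj\l asz--Sobolev Spaces on Doubling Spaces with a Poincar\'e Inequality
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E36; Secondary 46E35, 42B25, 46B03, 30L99.\endgraf
{\it Key words and phrases.} Haj\l asz--Sobolev space, Triebel--Lizorkin space, Poincar\'e inequality, Calder\'on reproducing formula, corona decomposition, unconditional basis.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}
\begin{center}
\begin{minipage}{13.5cm}
{\small{\bf Abstract}\quad Let $\cx$ be an unbounded complete doubling metric measure space, of upper dimension $\omega$, which supports a $2$-Poincar\'e inequality. This article shows that, for any $p\in(\omega/(\omega+1),\infty)$, the Haj\l asz--Sobolev space $\hm$ is a Triebel--Lizorkin space with smoothness $1$ and fine index $2$: a discrete Calder\'on reproducing formula with boundedly supported terms makes it a retract of the sequence space $\sq$. Neither a curvature bound nor the boundedness of the Riesz transform is assumed. As an application, for any $p\in(1,\infty)$, the Sobolev space $M^{1,p}(\cx)$ is isomorphic to $L^p(0,1)$ and hence has an unconditional basis. The exponent $2$ in the Poincar\'e inequality is sharp: for any $q>2$, the characterization fails on some space with a $q$-Poincar\'e inequality.}
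\end{minipage}
\end{center}

\section{Introduction}

On $\rr^n$, the first order Sobolev and Hardy--Sobolev spaces are the members $\dot F^1_{p,2}(\rr^n)$ of the Triebel--Lizorkin scale. The $\varphi$-transform of Frazier and Jawerth \cite{fj} represents them as retracts of sequence spaces, and this is a source of their atomic decompositions, interpolation properties, and Banach space structure. A related description, via local approximation by affine functions, is due to Dorronsoro \cite{do}.

On metric measure spaces, Haj\l asz \cite{h96} defined Sobolev spaces $\dot M^{1,p}$ by a pointwise inequality. We refer the reader to \cite{h03,hkst} for these spaces and their relation with upper gradients. Koskela and Saksman \cite{ks} proved that $\dot M^{1,p}(\rr^n)=\dot F^1_{p,2}(\rr^n)$ remains true for $p\in(n/(n+1),1]$.

For fractional smoothness, much more general spaces can be treated. Koskela et al. \cite{kyz} identified $\dot M^{s,p}$ with the space $\dot F^s_{p,\infty}$ of \cite{hmy} on RD-spaces. Alvarado et al. \cite[Theorem 2.16]{awyy} did so on spaces of homogeneous type with a lower bound on the measure, for $p\in(\omega/(\omega+s),\infty)$ and for $s$ below the regularity $\eta<1$ of the wavelets of \cite{ah,ht}. We refer the reader to \cite{hwyy} for the associated sequence spaces. These results exclude $s=1$, the case for which Haj\l asz spaces were introduced. At this endpoint the fine index on $\rr^n$ jumps from $\infty$ to $2$, and the usual test functions annihilate affine functions, which have no obvious counterpart on a metric space.

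Under a $2$-Poincar\'e inequality one may use instead the Laplacian $\cl$ of the differentiable structure of Cheeger \cite{ch}. Its square functions describe the Sobolev space when the Riesz transform $\nabla\cl^{-1/2}$ is bounded on $L^p$. On doubling manifolds with this Poincar\'e inequality, that is so for $1<p<2+\ez$; see \cite{cd,ac}. For larger $p$ it amounts to additional regularity of harmonic functions \cite{cjks}, and it fails already on cones \cite{li}. Recently, Hyde \cite{hy} obtained a Dorronsoro theorem for $p=2$ on RCD spaces, together with a one-sided estimate on spaces with a $2$-Poincar\'e inequality. He asked what happens for $p\ne2$, and under a Poincar\'e inequality alone.

This leads to the question whether $\dot M^{1,p}$ is a Triebel--Lizorkin space, for all $p$, under only doubling and a Poincar\'e inequality. We show that the answer depends on the exponent of that inequality. With the exponent $2$, the answer is positive in the whole range $p\in(\omega/(\omega+1),\infty)$; see Theorem \ref{mr}. This also determines the Sobolev spaces up to isomorphism; see Corollary \ref{iso}. With any larger exponent, the answer is in general negative; see Theorem \ref{sharp}.

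The rest of this article is arranged in five sections.

In Section \ref{s2}, we give the definitions and state the main results. In Section \ref{s3}, we localize the $L^2$ theory of $\cl$ to trees of dyadic cubes.

In Section \ref{s4}, we construct substitutes for affine functions by means of boundedly many nested corona decompositions, in the spirit of David and Semmes \cite{ds}. Their number is bounded by a volume argument of the kind used in \cite{cm,kl}.

In Section \ref{s5}, we prove Theorem \ref{mr}. We glue the local approximations by partitions of unity, as in \cite{mb}. The resulting Lipschitz bumps need not be almost orthogonal. The main step is to correct them at later scales by a linear recursion whose corrections all vanish on the coefficients of a genuine function. As in \cite{ht}, a fixed loss is compensated by the small measure of boundary layers.

In Section \ref{s6}, we prove Corollary \ref{iso} and Theorem \ref{sharp}.

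We close this section with some notation. All functions are real-valued. We write $A\ls B$ if $A\le CB$ with $C$ independent of the functions, sequences, cubes, and trees involved, and $A\sim B$ if $A\ls B\ls A$. We let $\|\cdot\|_p:=\|\cdot\|_{L^p(\mu)}$ and $f_E:=\fint_Ef\,d\mu$. The symbols $\Lip(f;E)$ and $\osc_Ef$ denote the Lipschitz constant and the oscillation of $f$ on $E$, $\Lip f:=\Lip(f;\cx)$, and $\lip f$ is the pointwise Lipschitz constant. Finally, $\cm$ is the uncentered Hardy--Littlewood maximal operator.

\section{Haj\l asz--Sobolev spaces and Triebel--Lizorkin sequence spaces}\label{s2}

We begin with the underlying spaces.

\begin{definition}
Let $q\in[1,\infty)$. A complete unbounded metric space $(\cx,d)$, with a Borel regular measure $\mu$, is called a \emph{$q$-PI space} if there exist $C,\omega\in(0,\infty)$ such that, for any ball $B$ of radius $r$, any $t\ge1$, and any Lipschitz function $f$,
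$$0<\mu(tB)\le Ct^\omega\mu(B)<\infty\quad\text{and}\quad
\fint_B|f-f_B|\,d\mu\le Cr\left[\fint_{CB}(\lip f)^q\,d\mu\right]^{1/q}.$$
\end{definition}

Except in Theorem \ref{sharp} and its proof, $\cx$ is a $2$-PI space. It is then quasiconvex (see \cite{hkst}), so, after a bi-Lipschitz change of the metric, we may assume that $d$ is geodesic. Thus, balls are connected, and $\mu$ is non-atomic and reverse doubling.

Let $\delta:=1/100$. By \cite[Theorem 2.2]{hk}, there exist nested Borel partitions $\cd_k$, $k\in\zz$, of $\cx$ into \emph{cubes} such that, for any $Q\in\cd_k$, with $k(Q):=k$ and $\ell(Q):=\delta^k$,
$$B(x_Q,\ell(Q)/3)\subset Q\subset B(x_Q,2\ell(Q))$$
for some point $x_Q$. Let $\cd:=\bigcup_k\cd_k$, $\cd(R):=\{Q\in\cd:Q\subset R\}$, and $B_Q:=B(x_Q,20\ell(Q))$. The parent of $Q$ is denoted by $\widehat Q$. The child $Q'$ of $Q$ containing $x_Q$ is called its \emph{central child}; it satisfies $B_{Q'}\subset Q$.

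\begin{definition}
Let $p\in(0,\infty)$.
\begin{enumerate}
\item[(i)] A measurable function $g\ge0$ is a \emph{Haj\l asz gradient} of a measurable function $f$ if $|f(x)-f(y)|\le d(x,y)[g(x)+g(y)]$ for all $x,y$ outside a null set. The space $\hm$ consists of all $f$, modulo constants, with $\|f\|_{\hm}:=\inf_g\|g\|_p<\infty$. Let $M^{1,p}(\cx):=L^p(\mu)\cap\hm$.
\item[(ii)] Given $n_0\in\nn$, the space $\sq$ consists of all $\lambda=\{\lambda_{Q,i}\}_{Q\in\cd,\,1\le i\le n_0}$ such that
$$\|\lambda\|_{\sq}:=\|\mathcal S\lambda\|_p<\infty,\quad\text{where}\quad
\mathcal S\lambda:=\Big[\sum_{Q,i}\ell(Q)^{-2}|\lambda_{Q,i}|^2\one_Q\Big]^{1/2}.$$
\end{enumerate}
\end{definition}

For $s\in\{1,2\}$, $f\in L^s_{\rm loc}(\mu)$, and $S\subset\cd$, let
$$|f|_{Q,s}:=\frac1{\ell(Q)}\inf_{c\in\rr}\left[\fint_{B_Q}|f-c|^s\,d\mu\right]^{1/s}
\quad\text{and}\quad\cn_{S,s}f:=\sup_{Q\in S}|f|_{Q,s}\one_Q.$$
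We omit $s$ when $s=2$, and $S$ when $S=\cd$. Note that $|f|_Q\ls|f|_{\widehat Q}$. The next lemma collects the known results that we use.

\begin{lemma}\label{known}
\begin{enumerate}
\item[\rm(i)] Let $p\in(\omega/(\omega+1),\infty)$. Then $\hm$ is complete and embeds continuously into $L^1_{\rm loc}(\mu)$ modulo constants. For $f\in L^1_{\rm loc}(\mu)$, the function $C\cn_1f$ is a Haj\l asz gradient of $f$, and $\|f\|_{\hm}\sim\|\cn_1f\|_p$. Moreover, $\|\cn f\|_2\ls\|f\|_{\dot M^{1,2}(\cx)}$.
\item[\rm(ii)] There exists a linear operator $\nabla$, mapping functions which are locally in $M^{1,2}(\cx)$ to $\rr^\nu$-valued functions, which obeys the Leibniz rule and satisfies $\nabla f=0$ almost everywhere on $\{f=0\}$, $|\nabla f|\ls\cn_1f$, and $|\nabla f|\sim\lip f$ for Lipschitz $f$. For any $p\in[2,\infty)$, $\|f\|_{\hm}\sim\|\nabla f\|_p$.
\item[\rm(iii)] The form $\|\nabla f\|_2^2$ on $M^{1,2}(\cx)$ is a strongly local Dirichlet form. If $\cl\ge0$ is its generator, then $\cos(t\sqrt\cl)$ has finite propagation speed.
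\end{enumerate}
\end{lemma}

Part (i) follows from telescoping and the Sobolev--Poincar\'e inequality for Haj\l asz gradients; see \cite[Theorem 8.7]{h03} or \cite[Lemma 3.11]{awyy}. Part (ii) combines \cite{ch} with the self-improvement theorem of \cite{kz}; see also \cite{hkst}. For (iii), see \cite{ch,cs}. In particular,
\begin{equation}\label{max}
\|\cn f\|_2\ls\|\nabla f\|_2.
\end{equation}

The main results are the following.

\begin{theorem}\label{mr}
Let $\cx$ be a $2$-PI space and $p_0\in(\max\{2,\omega\},\infty)$. Then there exist $n_0\in\nn$ and functions $\psi_{Q,i}$ and $\widetilde\psi_{Q,i}$, with $Q\in\cd$ and $1\le i\le n_0$, having the following properties.
\begin{enumerate}
\item[\rm(i)] Both functions vanish outside $B_Q$, $\int_\cx\widetilde\psi_{Q,i}\,d\mu=0$, and, for any $x,y\in\cx$,
$$|\psi_{Q,i}(x)-\psi_{Q,i}(y)|\ls\left[\frac{d(x,y)}{\ell(Q)}\right]^{1-\omega/p_0},\qquad
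|\widetilde\psi_{Q,i}(x)-\widetilde\psi_{Q,i}(y)|\ls\frac{d(x,y)}{\ell(Q)\mu(Q)}.$$
\item[\rm(ii)] For any $p\in(\omega/(\omega+1),p_0]$, the operators
$$\Lambda f:=\big\{\langle f,\widetilde\psi_{Q,i}\rangle\big\}_{Q,i}\quad\text{and}\quad
\Psi\lambda:=\sum_{Q,i}\lambda_{Q,i}\psi_{Q,i}$$
are bounded, respectively, from $\hm$ to $\sq$ and from $\sq$ to $\hm$.
\item[\rm(iii)] For any such $p$ and any $f\in\hm$, one has $f=\sum_{Q,i}\langle f,\widetilde\psi_{Q,i}\rangle\psi_{Q,i}$ unconditionally in $\hm$, and
$$\|f\|_{\hm}\sim\bigg\|\Big[\sum_{Q,i}\ell(Q)^{-2}|\langle f,\widetilde\psi_{Q,i}\rangle|^2\one_Q\Big]^{1/2}\bigg\|_p.$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{iso}
Let $\cx$ be a $2$-PI space and $p\in(1,\infty)$. Then $\hm$ and $M^{1,p}(\cx)$ are isomorphic to $L^p(0,1)$. In particular, they have unconditional bases.
\end{corollary}

\begin{theorem}\label{sharp}
For any $q\in(2,\infty)$, there exists a $q$-PI space $\cx$ such that $\dot M^{1,2}(\cx)$ is not isomorphic to a Hilbert space. Hence, the conclusion of Theorem \ref{mr} fails on $\cx$.
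\end{theorem}

\begin{remark}
For $p\ge2$, the space $M^{1,p}(\cx)$ is the Newtonian (or Cheeger) Sobolev space; see \cite{kz,hkst}. The exponent $p_0$ in Theorem \ref{mr} is arbitrary, but the system depends on it. We do not know whether one system can serve for all finite $p$.
\end{remark}

\section{Littlewood--Paley estimates on trees}\label{s3}

We reach the exponents $p>2$ through weights. Fix $W\ge1$ which is at least twice the norm of $\cm$ on $L^{(p/2)'}(\mu)$ for all $p\in(2,p_0]$. From now on, $w$ denotes any weight with $\cm w\le Ww$ and also the measure $w\,d\mu$. All estimates are uniform in $w$. Recall that $w$ is doubling, and that there exists $\tau>0$ such that
\begin{equation}\label{a1}
w(B)\fint_B|F|\,d\mu\le W\int_B|F|\,dw\quad\text{and}\quad
\frac{w(E)}{w(Q)}\ls\left[\frac{\mu(E)}{\mu(Q)}\right]^\tau\quad(E\subset Q).
\end{equation}

A \emph{tree} with \emph{top} $T$ is a set $S\subset\cd(T)$ which contains $T$ and the parent of each of its other members. Let $S^+$ be the set of all children of cubes of $S$. The cubes of $S^+\setminus S$ are called the \emph{exits} of $S$. Two cubes $Q$ and $Q'$ are \emph{adjacent} if $|k(Q)-k(Q')|\le1$ and $B_Q\cap B_{Q'}\neq\emptyset$. Let $\partial S$ be the set of all cubes adjacent both to a cube in $S$ and to a cube not in $S$.

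A non-negative sequence $\{t_Q\}$ is \emph{Carleson} if $\sum_{Q\subset R}t_Q\mu(Q)\ls\mu(R)$ for all $R\in\cd$. A family of cubes is Carleson if its indicator is. The cubes adjacent to members of a Carleson family again form a Carleson family.

\begin{lemma}\label{carl}
\begin{enumerate}
\item[\rm(i)] There exists $\sigma>0$ such that $w(\{x\in Q:d(x,\cx\setminus Q)\le t\ell(Q)\})\ls t^\sigma w(Q)$ for all $Q\in\cd$ and $t>0$.
\item[\rm(ii)] If $\{t_Q\}$ is Carleson and $q<\infty$, then $\int(\sum_{Q\subset R}t_Q\one_Q)^q\,dw\ls w(R)$. If $\cf$ is a Carleson family, then
$$\int\Big(\sum_{Q\in\cf}y_Q\one_Q\Big)^2dw\ls\sum_{Q\in\cf}y_Q^2w(Q)\ls\int\sup_{Q\in\cf}y_Q^2\one_Q\,dw.$$
\item[\rm(iii)] Let $\{S\}$ be disjoint trees whose tops form a Carleson family. Then $\bigcup_S\partial S$ is Carleson. If each function $H_S$ vanishes outside the top of $S$ and is constant on each exit of $S$, then $\int(\sum_SH_S)^2\,dw\ls\sum_S\int H_S^2\,dw$.
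\end{enumerate}
\end{lemma}

\begin{proof}
The central child of any $R\subset Q$ carries a fixed fraction of $w(R)$ and has distance at least $\ell(R)/4$ from $\cx\setminus Q$. Iterating this gives (i). Part (ii) consists of the John--Nirenberg inequality, combined with \eqref{a1}, and the dyadic Carleson embedding theorem with its dual.

To prove (iii), let $\cf$ be the family of all tops and exits. The exits of one tree are disjoint, and at most one tree whose top strictly contains a given cube $R$ has exits strictly inside $R$. Thus, $\cf$ is Carleson. For a large $C$, let $\mathcal B(E):=\{Q\subset E:d(Q,\cx\setminus E)\le C\ell(Q)\}$. By (i), $\sum_{Q\in\mathcal B(E)}\mu(Q)\ls\mu(E)$. Since $\mathcal B(E)\cap\cd(R)\subset\mathcal B(R)$ when $R\subset E$, the family $\bigcup_{E\in\cf}\mathcal B(E)$ is Carleson. If $Q\in S$ and $Q'\notin S$ are adjacent, then some $E\in\cf$ contains exactly one of them, and that one belongs to $\mathcal B(E)$. This proves the first claim. For the second, split $H_S$ into its part on the exits of $S$ and the remainder. The remainders have disjoint supports, and (ii) applies to the other parts.
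\end{proof}

Let $\Phi$ be a real even Schwartz function with $\Phi(0)=1$, and let $P_k:=\Phi(\delta^k\sqrt\cl)$. We take the support of $\widehat\Phi$ so small that, by Lemma \ref{known}(iii), $P_k$ enlarges supports by at most $\delta^k$. Then $P_k$ acts on $L^2_{\rm loc}(\mu)$, and $P_k1=1$. For $Q\in\cd_k$, let
$$\beta_Q(f):=\frac1{\ell(Q)}\left[\frac1{\mu(Q)}\int_{\frac12B_Q}\left(|f-P_kf|^2+|f-P_{k+1}f|^2\right)d\mu\right]^{1/2}.$$
By locality and the spectral theorem,
\begin{equation}\label{beta}
\beta_Q(f)\ls|f|_Q\quad\text{and}\quad\sum_{Q\in\cd}\beta_Q(f)^2\mu(Q)\ls\|\nabla f\|_2^2.
\end{equation}
Using cutoff functions, we see that $\{\beta_Q(f)^2\}$ is Carleson whenever $\Lip f\ls1$. For a tree $S$ with top $T$, let
$$\ce_S(f):=|f|_T^2\mu(T)+\sum_{Q\in S}\beta_Q(f)^2\mu(Q).$$

\begin{lemma}\label{stop}
For any tree $S$ with top $T\in\cd_m$ and any $f\in L^2_{\rm loc}(\mu)$,
$$\|\cn_{S^+}(f-P_mf)\|_2^2\ls\sum_{Q\in S}\beta_Q(f)^2\mu(Q)\quad\text{and}\quad
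\|\cn_{S\cup S^+}f\|_2^2\ls\ce_S(f).$$
\end{lemma}

\begin{proof}
For $k\ge m$, let $F_k:=f-P_kf$, $\Omega_k:=\bigcup_{Q\in S\cap\cd_k}\frac12B_Q$, $A_k^2:=\sum_{Q\in S\cap\cd_k}\beta_Q(f)^2\mu(Q)$, and
$$u_k:=P_{k+1}(\one_{\Omega_k}F_k)-P_k(\one_{\Omega_k}F_{k+1}).$$
Both functions in parentheses have $L^2$ norm at most $\delta^kA_k$. We may assume $\sum A_k^2<\infty$. Since $\sum_k|\delta^k\xi\,\Phi(\delta^k\xi)|^2$ is bounded in $\xi$, duality shows that $u:=\sum_ku_k$ satisfies $\|\nabla u\|_2^2\ls\sum_kA_k^2$.

Let $Q\in S^+\cap\cd_n$ and $m\le k<n$. The $\delta^k$-neighborhood of $B_Q$ lies in $\Omega_k$, and hence $u_k=P_{k+1}f-P_kf$ on $B_Q$. Thus, on $B_Q$,
$$f-P_mf=u+r_n,\quad\text{where}\quad r_n:=\one_{\Omega_{n-1}}F_n-\sum_{k\ge n}u_k.$$
As $\|r_n\|_2\ls\sum_{k\ge n-1}\delta^kA_k$, we have $\sum_{n>m}\sum_{Q\in\cd_n}|r_n|_Q^2\mu(Q)\ls\sum_kA_k^2$. This and \eqref{max} give the first estimate.

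On $B_Q$, with $Q\subsetneq T$, the function $P_mf$ differs by a constant from $P_m\varphi$, where $\varphi:=(f-f_{B_T})\one_{B_T}$. Since $\|\nabla P_m\varphi\|_2^2\ls|f|_T^2\mu(T)$, the second estimate follows from \eqref{max}.
\end{proof}

The next lemma extends $L^2$ estimates such as \eqref{beta} to all exponents and weights.

\begin{lemma}\label{trunc}
Let $s\in\{1,2\}$. Let $\{\alpha_Q\}_{Q\in\cd}$ be seminorms such that $\alpha_Q(f)\ls|f|_{Q,s}$ for all $f\in L^s_{\rm loc}(\mu)$, and $\sum_Q\alpha_Q(f)^2\mu(Q)\ls\|\nabla f\|_2^2$ for all boundedly supported Lipschitz $f$. If $S$ is a tree or $S=\cd$, then, for any $p\in(0,\infty)$ and $f\in L^s_{\rm loc}(\mu)$,
$$\bigg\|\Big[\sum_{Q\in S}\alpha_Q(f)^2\one_Q\Big]^{1/2}\bigg\|_{L^p(w)}\ls\|\cn_{S,s}f\|_{L^p(w)}.$$
\end{lemma}

\begin{proof}
We first claim that, if $S'$ is a tree with top $R$ and $|f|_{Q,s}\le1$ on $S'$, then $\sum_{Q\in S'}\alpha_Q(f)^2\mu(Q)\ls\mu(R)$. Telescoping along ancestors gives $|f_{B_Q}-f_{B_{Q'}}|\le C[\ell(Q)+\ell(Q')+d(x_Q,x_{Q'})]$ for $Q,Q'\in S'$. Therefore,
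$$F:=\inf_{Q\in S'}\left[f_{B_Q}+C\ell(Q)+Cd(\cdot,x_Q)\right]$$
is $C$-Lipschitz, and $\fint_{B_Q}|f-F|^s\,d\mu\ls\ell(Q)^s$ for $Q\in S'$. The hypothesis, applied to a cutoff of $F-F(x_R)$, proves the claim for $F$.

Since $|f-F|_{Q,s}\ls1$ on $S'$, we have $\alpha_Q(f-F)^2\mu(Q)\ls\ell(Q)^{-s}\int_{B_Q}|f-F|^s\,d\mu$. The sets $\Omega_k:=\bigcup_{Q\in S'\cap\cd_k}B_Q$, $k\ge k(R)$, decrease, and $f=F$ almost everywhere on their intersection. Moreover, if $Q\in S'\cap\cd_k$ and $B_Q\not\subset\Omega_{k+1}$, then $Q\in\partial S'$. Thus, by Lemma \ref{carl}(iii),
$$\sum_{Q\in S'}\alpha_Q(f-F)^2\mu(Q)\ls\sum_k\delta^{-ks}\int_{\Omega_k\setminus\Omega_{k+1}}|f-F|^s\,d\mu
\ls\sum_{Q\in S'\cap\partial S'}\mu(Q)\ls\mu(R).$$
This proves the claim.

Now, let $S_l$ be the set of all $Q\in S$ with $2^l<\sup_{Q\subset R\in S}|f|_{R,s}\le2^{l+1}$. Let $G_l:=\sum_{Q\in S_l}\alpha_Q(f)^2\one_Q$ and $O_l:=\{\cn_{S,s}f>2^l\}$. The cubes of $S_l$ lie in $O_l$, and $S_l\cap\cd(R)$ is a tree for each $R\in S_l$. By the claim and Lemma \ref{carl}(ii), $\int G_l^q\,dw\ls4^{lq}w(O_l)$ for any $q<\infty$. Hence,
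$$w\Big(\Big\{\sum_lG_l>4^n\Big\}\Big)\le w(O_n)+\sum_{l<n}w(\{G_l>2^{n+l}\})\ls\sum_{l\le n}2^{(l-n)q}w(O_l).$$
It remains to take $q>p$, multiply by $2^{np}$, and sum over $n\in\zz$.
\end{proof}

Fix $\eta>0$ such that $\eta\mu(\widehat Q)\le\mu(Q)/32$ for all $Q\in\cd$. We next show that, up to the numbers $\beta_Q$ and a small error, every function looks like one of boundedly many Lipschitz functions.

\begin{lemma}\label{comp}
There exist $M\in\nn$ and, for each cube $T$, a set $\cu_T$ of at most $M$ functions, each $M$-Lipschitz, with the following property. If $|f|_T\le e$, then there exists $u\in\cu_T$ such that, for any tree $S$ with top $T$,
$$\|\cn_{S^+}(f-eu)\|_2^2\le\eta e^2\mu(T)+C\sum_{Q\in S}\beta_Q(f)^2\mu(Q).$$
\end{lemma}

\begin{proof}
We may assume $e=1$. Let $m:=k(T)$ and let $\varphi$ be as in the proof of Lemma \ref{stop}, so that $\|\varphi\|_2^2\ls\delta^{2m}\mu(T)$. By that lemma and \eqref{max}, it suffices to find $u$, in a set as in the statement, such that $\|\nabla(P_m\varphi-u)\|_2^2/\mu(T)$ is less than a given positive number.

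Let $\mathbb E_n$ be the conditional expectation with respect to $\cd_n$. By \eqref{max},
$$\|(I-\mathbb E_n)\sqrt\cl P_m\zeta\|_2\ls\delta^n\|\cl P_m\zeta\|_2\ls\delta^{n-2m}\|\zeta\|_2.$$
By duality, $\|\nabla P_m(\varphi-\mathbb E_n\varphi)\|_2^2\ls\delta^{2(n-m)}\mu(T)$. For fixed large $n-m$, the functions $\mathbb E_n\varphi$ lie in a space of bounded dimension, and we can replace them by a net of bounded size. It therefore suffices to approximate a single function $v=P_m\varphi'$, where $\varphi'$ vanishes outside $2B_T$ and $\|\varphi'\|_2^2\ls\delta^{2m}\mu(T)$.

By \eqref{max} and the spectral theorem,
$$\|\cn v\|_2^2\ls\mu(T)\quad\text{and}\quad\sum_{k(Q)\ge m+n}\beta_Q(v)^2\mu(Q)\ls\delta^{2n}\mu(T).$$
If $|v|_Q>t$, then $B_Q$ meets $3B_T$ and $\mu(Q)\ls t^{-2}\mu(T)$. Hence, $k(Q)\ge m+n(t)$, where $n(t)\to\infty$ as $t\to\infty$, uniformly in $T$ and $v$. The maximal such cubes satisfy $|v|_Q\ls t$. Applying Lemma \ref{stop} below each of them, we obtain
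$$\int_{\{\cn v>t\}}(\cn v)^2\,d\mu\ls t^2\mu(\{\cn v>t\})+\delta^{2n(t)}\mu(T).$$
Since $\sum_l4^l\mu(\{\cn v>2^l\})\ls\mu(T)$, for any $L\in\nn$ there exists $t\in[2^L,4^L]$ for which the first term on the right is at most $C\mu(T)/L$. Outside a null set, $v$ is $Ct$-Lipschitz on $\{\cn v\le t\}$. Its McShane extension $u$ satisfies $|\nabla(v-u)|\ls\one_{\{\cn v>t\}}\cn v$. A large fixed $L$ gives the desired approximation.
\end{proof}

\section{Corona decompositions by Lipschitz charts}\label{s4}

Fix $N\in\nn$ with $2^N\ge2M$. For $h:\cx\to\rr^j$, let $V_h:=\{c+a\cdot h:c\in\rr,\ a\in\rr^j\}$ and
$$|f|_{Q,h}:=\inf_{v\in V_h}|f-v|_Q,\qquad[f]_Q:=\inf_{v\in V_h}\Lip(f-v;Q),\qquad\gamma_Q:=\sup_{|a|\le1}\beta_Q(a\cdot h).$$

\begin{definition}
Let $0\le j\le N$ and $\theta\in(0,1]$. A \emph{$(j,\theta)$-chart} is a pair $(S,h)$, where $S$ is a tree and $h:\cx\to\rr^j$ is $1$-Lipschitz, such that
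\begin{equation}\label{chart}
\osc_Q(a\cdot h)\ge\theta|a|\ell(Q)\quad(Q\in S,\ a\in\rr^j)\qquad\text{and}\qquad\sum_{Q\in S}\gamma_Q^2\one_Q\le\kappa.
\end{equation}
Here $\kappa=\kappa(\theta)\in(0,1]$ is fixed so small that the proofs of Lemmas \ref{term} and \ref{slope} apply. We call $j$ the \emph{rank}. Every tree is a $(0,1)$-chart, with $V_h=\rr$.
\end{definition}

Constants attached to a chart may depend on $\theta$. Let $Q\in S$, $v=c+a\cdot[h-h(x_Q)]$, and $d_Q:=d(\cdot,\cx\setminus Q)/\ell(Q)$. Since $\Lip v\le|a|$, \eqref{chart} implies that $|v|\gtrsim|c|+|a|\ell(Q)$ on a subcube of $Q$ of comparable size. Consequently,
\begin{equation}\label{equiv}
\fint_Q|v|d_Q\,d\mu\sim\sup_{B_Q}|v|\sim|c|+|a|\ell(Q)\quad\text{and}\quad|v|_Q\sim\Lip(v;Q)\sim|a|.
\end{equation}
Let $\Pi_Q^h$ be the orthogonal projection onto $V_h$ in $L^2(d_Q\,d\mu)$. By \eqref{equiv}, the numbers $c$ and $a\ell(Q)$ of $v=\Pi^h_Qf$ are integrals of $f$ against kernels which vanish outside $Q$ and have Lipschitz constants at most $C/[\ell(Q)\mu(Q)]$. In particular,
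\begin{equation}\label{proj}
\sup_{B_Q}|\Pi_Q^hf|\ls\fint_Q|f|\,d\mu\quad\text{and}\quad\Lip(\Pi^h_Qf)\ls\Lip(f;Q).
\end{equation}

For each $k\in\zz$, fix a partition of unity $\{\phi_Q\}_{Q\in\cd_k}$ such that $\phi_Q$ vanishes outside $B(x_Q,3\ell(Q))$ and $\Lip\phi_Q\ls1/\ell(Q)$.

Let $(S,h)$ be a chart, $D\in\nn$, and $\ez\in(0,1/4)$. For $T\in S$, let $\cw(T):=\{Q\in\cd_{k(T)+D}:B_Q\subset T\}$. Define the \emph{correction operator} by
$$C_Tg:=\sum_{Q\in\cw(T)}(r-r_Q)\phi_Q,\quad\text{where}\quad r:=g-\Pi_T^hg.$$
The function $C_Tg$ depends only on $g|_T$, vanishes outside $T$, and is zero when $g\in V_h$.

Let $\cu_T':=\cu_T\cup\{\ell(Q)\phi_Q:Q\in\cw(T)\}$. The \emph{successors} of $T$ are the maximal cubes $T'\in S\cap\cd(T)$ such that
$$k(T')\ge k(T)+D\quad\text{and}\quad|u|_{T',h}\le\ez\ \text{ for all }u\in\cu'_T.$$
The \emph{principal cubes} of the chart are its top, the successors of its top, their successors, and so on. For a principal cube $T$, the \emph{region} $\cR(T)$ is the tree of all cubes of $S\cap\cd(T)$ contained in no successor of $T$. The regions partition $S$. We emphasize that the principal cubes need not form a Carleson family.

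\begin{lemma}\label{contr}
There exist $K$, $D$, and $\ez$, depending on the chart only through $\theta$, such that, for any $T\in S$ and any Lipschitz function $g$ on $T$, one has $\Lip(C_Tg)\le K[g]_T$ and
$$\sum_{T'}\sum_{T''}[(I-C_{T'})(I-C_T)g]_{T''}^2\,w(T'')\le\frac14[g]_T^2\,w(T),$$
where $T'$ runs over the successors of $T$, and $T''$ over those of $T'$.
\end{lemma}

\begin{proof}
By \eqref{proj}, $\Lip(r;T)\ls[g]_T$. Thus, each term of $C_Tg$ has Lipschitz constant at most $C[g]_T$. By bounded overlap, the first estimate holds with $K$ independent of $D$. Hence, every bracket in the sum is at most $(1+K)^2[g]_T$.

Let $T^\circ:=\{x\in T:d(x,\cx\setminus T)>30\delta^D\ell(T)\}$. On $T^\circ$ we have
$$(I-C_T)g=\Pi^h_Tg+\sum_{Q\in\cw(T)}r_Q\phi_Q.$$
Let $\langle g\rangle_T:=\ell(T)^{-1}\inf_{v\in V_h}\fint_T|g-v|\,d\mu$, so that $\langle g\rangle_T\ls[g]_T$ and $\langle u\rangle_T\ls|u|_{T,h}$. By \eqref{proj}, $|r_Q|\le K_D\ell(Q)\langle g\rangle_T$, where $K_D$ denotes constants depending on $D$ but not on $\ez$. Therefore, for any successor $T'\subset T^\circ$,
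$$[(I-C_T)g]_{T'}\le K_D\langle g\rangle_T\quad\text{and}\quad\langle(I-C_T)g\rangle_{T'}\le K_D\ez[g]_T.$$
If $T'\subset T^\circ$ and $T''\subset(T')^\circ$, the corresponding bracket is thus at most $K_D^2\ez[g]_T$. Since successors lie at least $D$ generations below, Lemma \ref{carl}(i) shows that the other cubes $T''$ have total weight at most $C\delta^{D\sigma}w(T)$. The sum is therefore at most
$$\left[C(1+K)^4\delta^{D\sigma}+K_D^4\ez^2\right][g]_T^2w(T).$$
We choose first $D$ and then $\ez$.
\end{proof}

These values of $D$ and $\ez$ are now fixed. Inside a region, some function of $\cu_T'$ stays away from $V_h$, and it can serve as an additional coordinate.

\begin{lemma}\label{corona}
There exists $\theta'=\theta'(\theta)\in(0,1]$ such that any region $\cR=\cR(T)$ of a $(j,\theta)$-chart $(S,h)$ with $j<N$ has a partition into trees, called \emph{pieces}, with the following properties. The tops of the pieces form a Carleson family, $\{T\}$ is a piece, and each piece either is a single cube or carries a $(j+1,\theta')$-chart $h'$ with $V_{h'}\supset V_h$.
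\end{lemma}

\begin{proof}
Let $\Gamma_Q:=\gamma_Q+\sum_{u\in\cu_T'}\beta_Q(u)$. Then $\{\Gamma_Q^2\}$ is Carleson. Fix $u\in\cu_T'$ and a small $c>0$. We label the cubes of $\cR$, from the top down, as \emph{on} or \emph{off}. A cube $Q$ is on if $|u|_{Q,h}>\ez$ and off if $|u|_{Q,h}\le c\ez$. Otherwise it inherits the label of its parent, or is on if $Q=T$. This splits $\cR$ into maximal trees of constant label.

Let $O$ be an off tree with top $R$. By \eqref{equiv}, there exists $a$ with $|a|\ls1$ and $|u-a\cdot h|_R\le c\ez$. The exits $Q$ of $O$ that belong to $\cR$ satisfy $|u-a\cdot h|_Q>\ez$. By Lemma \ref{stop}, if $c$ is small enough, their total measure is at most
$$C\ez^{-2}\ce_O(u-a\cdot h)\le\frac12\mu(R)+C'\sum_{Q\in O}\Gamma_Q^2\mu(Q).$$
The next off trees start inside these exits. Summing over generations, we find that the tops of all on and off trees form a Carleson family.

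Let $\kappa'>0$. Call $Q\in\cR\setminus\{T\}$ a \emph{jump} if the integer part of $\frac1{\kappa'}\sum_{Q\subset R\subset T}\Gamma_R^2$ exceeds the corresponding number for $\widehat Q$. At most $1+\frac1{\kappa'}\sum_{R\subset R_0}\Gamma_R^2\one_R(x)$ jumps $Q$ satisfy $x\in Q\subset R_0$. Hence, the jumps form a Carleson family.

Let $\cf_0$ consist of the jumps, the tops of all on and off trees for all $u\in\cu_T'$, the exits of $\cR$, and the cubes $Q\subset T$ with $k(Q)<k(T)+D$. Let $\cf$ be the set of all cubes of $\cR$ which belong to $\cf_0$ or have a child in $\cf_0$. It is Carleson. The pieces are the single cubes of $\cf$ and the maximal trees in $\cR\setminus\cf$.

Let $S'$ be such a maximal tree. Its top is not a successor of $T$, and hence is on for some $u\in\cu_T'$. Then any $Q\in S'$ and its central child $Q'$ are on for this $u$. For $v=a\cdot h+bu$, we obtain
$$\osc_Qv\gtrsim\ell(Q)|v|_{Q'}\ge c\ez|b|\ell(Q)\quad\text{and}\quad\osc_Qv\ge(\theta|a|-C|b|)\ell(Q).$$
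Thus, $h':=(h,u)/(1+\Lip u)$ satisfies the first condition of \eqref{chart}, with some $\theta'$ independent of $\kappa'$. Take $\kappa':=\kappa(\theta')$. The second condition then holds because $S'$ contains no jump.
\end{proof}

\begin{lemma}\label{term}
The tree of an $(N,\theta)$-chart has a bounded number of generations.
\end{lemma}

\begin{proof}
Let $\mathbb B_Q:=\{a\in\rr^N:|a\cdot h|_Q\le1\}$. By \eqref{equiv}, its volume $|\mathbb B_Q|$ is comparable to $1$ for $Q\in S$. Let $Q\in S$, $T:=\widehat Q\in S$, and $a\in\mathbb B_T$. By Lemma \ref{comp} for the tree $\{T\}$, there exists $u\in\cu_T$ such that
$$|a\cdot h-u|_Q^2\le\frac1{32}+C\kappa\le\frac1{16},$$
provided $\kappa(\theta)$ is small. Thus, $\mathbb B_T$ is covered by $M$ translates of $\frac12\mathbb B_Q$, and $|\mathbb B_T|\le M2^{-N}|\mathbb B_Q|\le\frac12|\mathbb B_Q|$. The volume can double only boundedly many times.
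\end{proof}

We now construct a \emph{hierarchy} of charts. Fix $x_0\in\cx$ and let $\cd_\infty:=\{Q:k(Q)<0,\ x_0\in B_Q\}$. This family is closed under taking parents, contains an ancestor of each cube, and is Carleson by reverse doubling. The maximal cubes not in $\cd_\infty$ are called \emph{roots}. The charts of rank $0$ are the trees $\cd(R)$, with $R$ a root. The charts of rank $j+1$ are obtained by applying Lemma \ref{corona} to all regions of all charts of rank $j$. By Lemma \ref{term}, we may, and do, break the pieces of rank $N$ into single cubes without losing the Carleson property.

Only finitely many values of $\theta$ occur, so all constants are now uniform. The charts containing a given cube form a chain with increasing spaces $V_h$. A principal cube of a chart belongs to no chart of higher rank.

For $Q\in\cd$, take the chart of highest rank which contains all cubes adjacent to $Q$, and let $V_Q:=V_h$ and $\Pi_Q:=\Pi_Q^h$. If there is no such chart, use $V_h=\rr$. Define
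$$\alpha_Q(f):=\inf_{v\in V_Q}|f-v|_{Q,1}.$$

\begin{proposition}\label{upper}
For any $p\in(0,\infty)$ and $f\in L^1_{\rm loc}(\mu)$, one has $\|[\sum_Q\alpha_Q(f)^2\one_Q]^{1/2}\|_p\ls\|\cn_1f\|_p$.
\end{proposition}

\begin{proof}
We prove, by downward induction on the rank, that, for any chart $(S,h)$ of the hierarchy and any $f\in L^2_{\rm loc}(\mu)$,
\begin{equation}\label{up}
\sum_{Q\in S\setminus\partial S}\alpha_Q(f)^2\mu(Q)\ls\ce_S(f).
\end{equation}
For a principal cube $T$, choose $r_T=f-a_T\cdot h$ with $|r_T|_T=e_T:=|f|_{T,h}$. Then $|a_T|\ls|f|_T$, and hence $\beta_Q(r_T)\ls\beta_Q(f)+\gamma_Q\inf_Q\cn_Sf$ for $Q\in\cR(T)$. By \eqref{chart} and Lemma \ref{stop},
$$\sum_T\sum_{Q\in\cR(T)}\beta_Q(r_T)^2\mu(Q)\ls\ce_S(f).$$
Let $u\in\cu_T$ be given by Lemma \ref{comp} for $r_T$. Any successor $T'$ of $T$ satisfies $e_{T'}\le|r_T-e_Tu|_{T'}+\ez e_T$. Since $2(\eta+\ez^2)\le1/2$, it follows that
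$$\sum_{T'}e_{T'}^2\mu(T')\le\frac12e_T^2\mu(T)+C\sum_{Q\in\cR(T)}\beta_Q(r_T)^2\mu(Q).$$
Summing over generations, we conclude that
\begin{equation}\label{sumreg}
\sum_T\ce_{\cR(T)}(r_T)\ls\ce_S(f).
\end{equation}

Let $Q\in\cR(T)\setminus\partial S$. Then $V_Q\supset V_h$, so $\alpha_Q(f)=\alpha_Q(r_T)$. By induction, the cubes lying in $S'\setminus\partial S'$, for some piece $S'$ carrying a chart, contribute at most $C\sum_{S'}\ce_{S'}(r_T)$. The remaining cubes form a Carleson family, and for them we use $\alpha_Q(r_T)\le|r_T|_Q$. By Lemmas \ref{carl}(ii) and \ref{stop}, both contributions are at most $C\ce_{\cR(T)}(r_T)$. Thus, \eqref{sumreg} implies \eqref{up}. For rank $N-1$ all pieces are single cubes, and no induction hypothesis is used.

Now sum \eqref{up} over the charts of rank $0$. The cubes not yet counted form a Carleson family. By \eqref{max} and \eqref{beta}, we get $\sum_Q\alpha_Q(f)^2\mu(Q)\ls\|\nabla f\|_2^2$. Lemma \ref{trunc} then gives the proposition.
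\end{proof}

\section{A Calder\'on reproducing formula in Haj\l asz--Sobolev spaces}\label{s5}

To prove Theorem \ref{mr}, we need two more lemmas. The first one controls the slopes of a function in a chart.

\begin{lemma}\label{slope}
Let $(S,h)$ be a chart with top $T_0$, $G\in L^2_{\rm loc}(\mu)$, and $\{a_Q\}_{Q\in S}\subset\rr^j$. Let $N_Q:=|G-a_Q\cdot h|_Q$, $y_Q:=\beta_Q(G-a_Q\cdot h)$, and
$$H:=|a_{T_0}|\one_{T_0}+\sup_{Q\in S}N_Q\one_Q+\Big(\sum_{Q\in S}y_Q^2\one_Q\Big)^{1/2}.$$
Then $a^*:=\sup_{Q\in S}|a_Q|\one_Q$ satisfies $\int(a^*)^2\,dw\ls\int H^2\,dw$.
\end{lemma}

\begin{proof}
We may assume that $S$ is finite. Let $t>0$, let $\xi\in(0,1)$ be small, and let $R$ be a maximal cube of $S$ with $|a_R|>t$. Suppose that $R$ meets $\{H\le\xi t\}$. Then $R\ne T_0$ and, by \eqref{equiv}, $|a_R-a_{\widehat R}|\ls N_R+N_{\widehat R}\le2\xi t$. Hence, $|a_R|\le3t/2$.

Let $S'$ be the tree of all $Q\in S\cap\cd(R)$ that meet $\{H\le\xi t\}$. Then $N_Q\le\xi t$ on $S'$, and $\sum_{Q\in S'}y_Q^2\one_Q\le\xi^2t^2$. Moreover,
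$$|a_Q-a_R|\ls|G-a_R\cdot h|_Q+N_Q\quad\text{and}\quad\beta_Q(G-a_R\cdot h)\le y_Q+\gamma_Q|a_Q-a_R|.$$
By Lemma \ref{stop} and \eqref{chart}, the function $A:=\sup_{Q\in S'}|a_Q-a_R|\one_Q$ satisfies
$$\|A\|_2^2\le C\xi^2t^2\mu(R)+C\kappa\|A\|_2^2.$$
If $\kappa(\theta)$ is small, the last term is absorbed. Therefore,
$$\mu(R\cap\{a^*>2t,\ H\le\xi t\})\le\mu(\{A>t/2\})\ls\xi^2\mu(R).$$
By \eqref{a1}, $w(\{a^*>2t,\ H\le\xi t\})\ls\xi^{2\tau}w(\{a^*>t\})$. Integrating this inequality against $t\,dt$, with $\xi$ small, proves the lemma.
\end{proof}

\begin{lemma}\label{atom}
Suppose that each $u_{Q,i}$ vanishes outside $B_Q$, and that $\|\sum\lambda_{Q,i}u_{Q,i}\|_{\hm}\ls\|\lambda\|_{\sq}$ holds for all finitely supported $\lambda$ when $p=2$. Then it also holds for any $p\in(0,2)$.
\end{lemma}

\begin{proof}
Let $O_l:=\{\mathcal S\lambda>2^l\}$ and let $\cf_l$ be the set of maximal cubes $R$ with $\mu(R\cap O_l)>\mu(R)/2$. Assign each $Q$ in the support of $\lambda$ to the largest $l$ with $\mu(Q\cap O_l)>\mu(Q)/2$, and to the cube $R\in\cf_l$ containing it. This gives $\lambda=\sum\lambda^{l,R}$ with
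$$\|\mathcal S\lambda^{l,R}\|_2^2\le2\int_{R\setminus O_{l+1}}(\mathcal S\lambda)^2\,d\mu\ls4^l\mu(R).$$
The function $F$ associated with $\lambda^{l,R}$ vanishes outside $B_R$. If $g$ is a Haj\l asz gradient of $F$, then so is $[g+|F|/\ell(R)]\one_{2B_R}$, and $\|F\|_2\ls\ell(R)\|g\|_2$. Hence, $F$ has a Haj\l asz gradient $g_{l,R}$, vanishing outside $2B_R$, with $\|g_{l,R}\|_2^2\ls4^l\mu(R)$.

If $p\le1$, then $\|\sum g_{l,R}\|_p^p\ls\sum_l2^{lp}\mu(O_l)\ls\|\mathcal S\lambda\|_p^p$. If $p\in(1,2)$ and $\varphi\ge0$, then
$$\int\varphi\sum_{l,R}g_{l,R}\,d\mu\ls\sum_l2^l\int_{O_l}[\cm(\varphi^2)]^{1/2}\,d\mu\ls\|\mathcal S\lambda\|_p\|\varphi\|_{p'}.$$
In both cases the lemma follows.
\end{proof}

We now define the coefficients. For each $Q$, fix a function $\chi_Q$ which equals $1$ on $Q$, vanishes outside $B(x_Q,3\ell(Q))$, and has $\Lip\chi_Q\ls1/\ell(Q)$. For $f\in L^1_{\rm loc}(\mu)$ and $Q\in\cd_k$, let
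$$f_k:=\sum_{R\in\cd_k}\phi_R\Pi_Rf,\qquad b_Q(f):=\phi_Q(f_{k+1}-f_k),\qquad z_Q(f):=\chi_Q(f_k-\Pi_Qf).$$
The pair $(b_Q(f),z_Q(f))$ depends only on the functions $\Pi_{Q'}f$ with $Q'\in\cd_k\cup\cd_{k+1}$ and $Q'\subset B_Q$. For such $Q'$, the spaces $V_Q$ and $V_{Q'}$ are nested, and the larger one is $\rr$ or comes from a chart containing both cubes. By \eqref{proj}, $\fint_{B_Q}|f-\Pi_Qf|\,d\mu\ls\ell(Q)\alpha_Q(f)$. Applying \eqref{equiv} on $Q'$ to $\Pi_Qf-\Pi_{Q'}f$, we obtain
\begin{equation}\label{data}
\Lip b_Q(f)+\Lip z_Q(f)\ls\sum_{Q'\text{ adjacent to }Q}\alpha_{Q'}(f).
\end{equation}

Let $E_Q$ be the range of $f\mapsto(b_Q(f),z_Q(f))$, with the norm $\ell(Q)(\Lip b+\Lip z)$. Its dimension is at most some $n_0$, which we also take larger than the number of children of any cube. Choose an Auerbach basis $\{e_{Q,i}\}_i$ of $E_Q$, completed by zeros. By the description of $\Pi_{Q'}$ preceding \eqref{proj} and the Hahn--Banach theorem,
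$$(b_Q(f),z_Q(f))=\sum_i\langle f,\widetilde\psi_{Q,i}\rangle e_{Q,i},$$
where each $\widetilde\psi_{Q,i}$ is a combination, with bounded coefficients, of the kernels of the $\Pi_{Q'}$. Constants $f$ give the zero pair. Thus, $\widetilde\psi_{Q,i}$ has the properties in Theorem \ref{mr}(i).

Next, we define the synthesis. Let $\lambda$ be a sequence which vanishes when $k(Q)<n$, for some $n\in\zz$. Let $(b_Q,z_Q):=\sum_i\lambda_{Q,i}e_{Q,i}$ and $c_Q:=\Lip b_Q+\Lip z_Q$. Define $g_k=g_k[\lambda]$ by setting $g_k:=0$ for $k\le n$ and
\begin{equation}\label{rec}
g_{k+1}:=g_k+\sum_{Q\in\cd_k}(b_Q+m_Q).
\end{equation}
Here, if $T$ is a principal cube of a chart of the hierarchy with top $T_0$, then
\begin{equation}\label{corr}
m_T:=-C_T\left(g_{k(T)}-g_{k(T_0)}+z_{T_0}-z_T\right),
\end{equation}
and $m_Q:=0$ for all other cubes. A cube is principal in at most one chart, so this is unambiguous. The recursion is linear in $\lambda$. If $\lambda$ is supported on one cube $Q$, then all $g_k$ vanish outside $B_Q$, because the step $k>k(Q)$ enlarges the support by at most $4\delta^k$.

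\begin{proposition}\label{stab}
For any finitely supported $\lambda$,
$$\int\sup_{Q\in\cd}\Lip(g_{k(Q)};Q)^2\one_Q\,dw+\sum_{Q\in\cd}(\Lip m_Q)^2w(Q)\ls\sum_{Q\in\cd}c_Q^2w(Q).$$
\end{proposition}

\begin{proof}
For a tree $S$ with top $T_0\in\cd_{k_0}$, let
$$H_S:=\sup_{Q\in S^+}\Lip(g_{k(Q)}-g_{k_0};Q)\one_Q\quad\text{and}\quad
Y_S:=\sum_{Q\in S}\ \sum_{Q'\text{ adjacent to }Q}c_{Q'}^2w(Q').$$
Note that $H_S$ is constant on each exit of $S$, and that $Y_S$ is additive in $S$. We claim that, for any chart $(S,h)$ of the hierarchy,
\begin{equation}\label{claim}
\int H_S^2\,dw+\sum_{Q\in S}(\Lip m_Q)^2w(Q)\ls Y_S.
\end{equation}
The same estimate is obvious for $S=\{Q\}$ with $m_Q=0$. The family $\cd$ is partitioned into the charts of rank $0$ and the single cubes of $\cd_\infty$. By telescoping, the supremum in the proposition is at most the square of the sum of the corresponding functions $H_S$. Thus, the proposition follows from \eqref{claim} and Lemma \ref{carl}(iii).

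We prove \eqref{claim} by downward induction on the rank, in three steps. Below, $T$ runs over the principal cubes of $S$, and $G_k:=g_k-g_{k_0}+z_{T_0}$ for $k\ge k_0$.

\emph{Step 1) Increments inside a region.} For $Q\in\cR(T)^+$, let
$$J_Q:=\Lip\left(G_{k(Q)}-(I-C_T)G_{k(T)};Q\right).$$
By \eqref{rec} and \eqref{corr}, the function in parentheses equals, on $T$,
$$C_Tz_T+\sum_{Q'\in\cd_{k(T)}}b_{Q'}+\left[g_{k(Q)}-g_{k(T)+1}\right].$$
By telescoping, the Lipschitz constant of the last term on $Q$ is at most $\inf_Q\sum_{S'}H_{S'}$, where $S'$ runs over the pieces of $\cR(T)$ other than $\{T\}$. Each of these is a chart of higher rank or a single cube with no correction, and hence satisfies \eqref{claim}. From Lemmas \ref{carl}(iii) and \ref{contr}, we deduce that
\begin{equation}\label{J}
\sum_T\int\sup_{Q\in\cR(T)^+}J_Q^2\one_Q\,dw\ls Y_S.
\end{equation}

\emph{Step 2) Estimates modulo $V_h$.} Let $L_T:=[G_{k(T)}]_T$. Let $X_n^2$ and $Z_n^2$ be, respectively, the sums of $L_T^2w(T)$ and of $J_T^2w(T)$ over the $n$-th generation of principal cubes. Then $X_0^2\le c_{T_0}^2w(T_0)$ and, by Lemma \ref{contr},
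$$X_1\le(1+K)X_0+Z_1\quad\text{and}\quad X_{n+2}\le\tfrac12X_n+(1+K)Z_{n+1}+Z_{n+2}.$$
By \eqref{J}, $\sum_{n\ge1}Z_n^2\ls Y_S$. Therefore,
\begin{equation}\label{L}
\sum_TL_T^2w(T)\ls Y_S.
\end{equation}
Since $\Lip m_T\le K(L_T+c_T)$, this and the induction hypothesis bound the second term of \eqref{claim}.

Choose $a_T$ with $\Lip(G_{k(T)}-a_T\cdot h;T)=L_T$. Then
\begin{equation}\label{res}
\Lip(G_{k(Q)}-a_T\cdot h;Q)\le(1+K)L_T+J_Q\quad\text{for }Q\in\cR(T)^+.
\end{equation}
For any cube $Q\subset T_0$, let $a_Q:=a_T$, where $T$ is the smallest principal cube of $S$ containing $Q$. For all other cubes, let $a_Q:=0$. By \eqref{equiv} and \eqref{res}, $|a_{T_0}|\ls c_{T_0}$, and $|a_{T'}-a_T|\ls L_{T'}+L_T+J_{T'}$ for any successor $T'$ of $T$. Hence,
\begin{equation}\label{vert}
\sum_{R\in\cd}|a_R-a_{\widehat R}|^2w(R)\ls Y_S.
\end{equation}
In view of \eqref{J}, \eqref{L}, and \eqref{res}, it remains to prove
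\begin{equation}\label{goal}
\int\sup_{Q\in S}|a_Q|^2\one_Q\,dw\ls Y_S.
\end{equation}

\emph{Step 3) The slopes.} Let $S^*$ be the set of all cubes adjacent to a cube of $S$ of the same generation. For $k\ge k_0$, let
$$\widetilde G_k:=z_{T_0}+\sum_{Q\in S^*,\,k(Q)<k}b_Q+\sum_{Q\in S,\,k(Q)<k}m_Q.$$
Then $\widetilde G_{k(Q)}=G_{k(Q)}$ on any $Q\in S\cup S^+$. By the bound for the corrections already proved, $\sum_k\delta^{-2k}\|\widetilde G_{k+1}-\widetilde G_k\|_{L^2(w)}^2\ls Y_S$. Thus, $G:=\lim_k\widetilde G_k$ exists in $L^2(w)$ and, by \eqref{a1},
\begin{equation}\label{tail}
\sum_{Q\in S}|G-\widetilde G_{k(Q)}|_Q^2w(Q)\ls\sum_{k\ge k_0}\delta^{-2k}\|G-\widetilde G_k\|_{L^2(w)}^2\ls Y_S.
\end{equation}

For $Q\in S^*$, let $\rho_Q:=\Lip(\widetilde G_{k(Q)}-a_Q\cdot h;Q)$. For $Q\in S$, let $N_Q:=|G-a_Q\cdot h|_Q$. Since $B_Q$ is connected, the oscillation of a continuous function on $B_Q$ is at most the sum of its oscillations on cubes covering $B_Q$. Hence,
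\begin{equation}\label{N}
N_Q\ls|G-\widetilde G_{k(Q)}|_Q+\sum_{Q'}|a_{Q'}-a_Q|+\sum_{Q'}\rho_{Q'},
\end{equation}
where $Q'$ runs over the cubes of $\cd_{k(Q)}$ that meet $B_Q$. We claim that
\begin{equation}\label{Nsum}
\sum_T\int\sup_{Q\in\cR(T)}N_Q^2\one_Q\,dw\ls Y_S.
\end{equation}

The first term of \eqref{N} is covered by \eqref{tail}. For the second term, telescoping and the Cauchy--Schwarz inequality give
$$|a_{Q'}-a_Q|^2\ls\sum_R[1+k(Q)-k(R)]^2|a_R-a_{\widehat R}|^2,$$
where $R$ runs over the cubes containing exactly one of $Q$ and $Q'$. That one lies within distance $C\ell(Q)$ of $\cx\setminus R$. By Lemma \ref{carl}(i) and \eqref{vert}, we obtain $\sum_{Q,Q'}|a_{Q'}-a_Q|^2w(Q)\ls Y_S$.

For the third term, note first that, by \eqref{J}, \eqref{L}, and \eqref{res},
\begin{equation}\label{rho}
\sum_T\int\sup_{Q'\in\cR(T)}\rho_{Q'}^2\one_{Q'}\,dw\ls Y_S.
\end{equation}
We distinguish three cases.
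\begin{itemize}
\item Suppose that $Q'$ is in the same region as $Q$. Since $w$ is doubling, comparing level sets shows that \eqref{rho} remains true with $\one_{Q'}$ replaced by $\one_{2B_{Q'}}\ge\one_Q$.
\item Suppose that $Q'$ is in another region $\cR'$ of $S$. Then $Q'\in\cR'\cap\partial\cR'$. By Lemma \ref{carl} and \eqref{rho}, the sum of $\rho_{Q'}^2w(Q')$ over all such cubes is at most $CY_S$.
\item Suppose that $Q'\in S^*\setminus S$. Let $E$ be the largest cube with $Q'\subset E\notin S$ and $k(E)\ge k_0$. All cubes $R$ with $Q'\subset R\subset E$ lie in the Carleson family $S^*\setminus S\subset\partial S$, and
$$\rho_{Q'}\le\rho_E+\sum_{Q'\subsetneq R\subset E}\ \sum_{R'\in S^*,\ R'\text{ adjacent to }R}c_{R'}.$$
Either $E$ is an exit of $S$, and \eqref{res} bounds $\rho_E$, or $E$ is one of boundedly many cubes of $\cd_{k_0}$, and $\rho_E\le c_{T_0}$. Thus, $\sum_E\rho_E^2w(E)\ls Y_S$. The two embedding inequalities of Lemma \ref{carl}(ii) now give $\sum_{Q'\in S^*\setminus S}\rho_{Q'}^2w(Q')\ls Y_S$.
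\end{itemize}
This proves \eqref{Nsum}.

On $\cR(T)$ we have $a_Q=a_T$. Apply Lemma \ref{trunc} to the seminorms $\beta_Q$, the tree $\cR(T)$, and the function $G-a_T\cdot h$. Summing over $T$ and using \eqref{Nsum}, we find that
$$\sum_{Q\in S}\beta_Q(G-a_Q\cdot h)^2w(Q)\ls Y_S.$$
This, \eqref{Nsum}, and Lemma \ref{slope} yield \eqref{goal}, and the induction is complete.
\end{proof}

We are ready to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{mr}]
The boundedness of $\Lambda$ follows from Lemma \ref{trunc}, applied to the seminorms $\ell(Q)^{-1}\sum_i|\langle f,\widetilde\psi_{Q,i}\rangle|$, and Lemma \ref{known}(i). The hypotheses of Lemma \ref{trunc} hold by the properties of $\widetilde\psi_{Q,i}$, \eqref{data}, and Proposition \ref{upper} with $p=2$.

Let $\lambda$ be finitely supported. By Proposition \ref{stab}, $\int|\nabla g_k|^2\,dw\ls\int(\mathcal S\lambda)^2\,dw$ uniformly in $k$. Let $p\in(2,p_0]$ and $0\le\varphi\in L^{(p/2)'}(\mu)$. The weight $w:=\sum_{l\ge0}W^{-l}\cm^l\varphi$ of Rubio de Francia \cite{rdf} satisfies $w\ge\varphi$, $\cm w\le Ww$, and $\|w\|_{(p/2)'}\le2\|\varphi\|_{(p/2)'}$. By duality and Lemma \ref{known}(ii),
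\begin{equation}\label{unif}
\sup_k\|g_k[\lambda]\|_{\hm}\ls\|\lambda\|_{\sq}.
\end{equation}
For $p=2$ this follows with $w=1$, and for $p<2$ it then follows from Lemma \ref{atom}.

Proposition \ref{stab} also shows that $g_k[\lambda]$ converges in $L^2(\mu)$ as $k\to\infty$. Let $\psi_{Q,i}$ be the limit for the unit sequence at $(Q,i)$. It vanishes outside $B_Q$. By \eqref{unif}, Lemma \ref{known}(i), and the Fatou lemma, $\Psi$ is bounded on finitely supported sequences. Since the unit sequences form an unconditional basis of $\sq$, we obtain (ii) and the unconditional convergence.

Moreover, $\|\cn_1\psi_{Q,i}\|_{p_0}\ls\mu(Q)^{1/p_0}/\ell(Q)$. By doubling, $|\psi_{Q,i}|_{R,1}\ls\ell(Q)^{-1}[\ell(Q)/\ell(R)]^{\omega/p_0}$ whenever $\ell(R)\le\ell(Q)$. Telescoping gives a representative of $\psi_{Q,i}$ with the H\"older estimate in (i).

It remains to show that $\Psi\Lambda f=f$ for $f\in\hm$. For $n<0$, let $\lambda^n$ be the restriction of $\Lambda f$ to the cubes with $k(Q)\ge n$, and let $g_k:=g_k[\lambda^n]$. By local finiteness, \eqref{unif} extends to $\lambda^n$ and to its tails. Hence, $g_k\to\Psi\lambda^n$ in $L^1_{\rm loc}(\mu)$ modulo constants.

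We claim that $g_k=f_k-f_n$, for all $k\ge n$, on any root $R$ with $k(R)\ge n$. This is clear for $k\le k(R)$, since the cubes of $\cd_\infty$ carry no correction. Suppose that it holds up to $k$, and let $T\in\cd_k\cap\cd(R)$ be principal in a chart $(S,h)$ with top $T_0$. On $T$, the argument of $C_T$ in \eqref{corr} equals
$$f_k-f_{k(T_0)}+(f_{k(T_0)}-\Pi_{T_0}f)-(f_k-\Pi_Tf)=\Pi_Tf-\Pi_{T_0}f.$$
This function belongs to $V_h$, because neither $T$ nor $T_0$ lies in a chart of higher rank. Thus, $m_T=0$, and \eqref{rec} gives the claim for $k+1$.

A root $R$ with $k(R)<n$ has $x_0\notin B_R$, and hence does not meet $B(x_0,\delta^n)$. Also, $f_k\to f$ in $L^1_{\rm loc}(\mu)$, since $\int_{B_Q}|f-\Pi_Qf|\,d\mu\ls\int_{B_Q}|f-f_{B_Q}|\,d\mu$. Therefore, $\Psi\lambda^n-f+f_n$ is constant on $B(x_0,\delta^n)$. Finally, as $n\to-\infty$, we have $\lambda^n\to\Lambda f$ in $\sq$ and
$$\Lip(f_n;B(x_0,\delta^n))\ls\mu(B(x_0,\delta^n))^{-1/p}\|\cn_1f\|_p\to0.$$
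Hence, $\Psi\Lambda f=f$ modulo constants. Together with (ii), this proves (iii).
\end{proof}

\begin{remark}
Combining Theorem \ref{mr}(iii), \eqref{data}, the Fefferman--Stein maximal inequality, and Proposition \ref{upper}, we also obtain a Dorronsoro type theorem. For any $p\in(\omega/(\omega+1),p_0]$ and $f\in\hm$,
$$\|f\|_{\hm}\sim\bigg\|\bigg\{\sum_{Q\in\cd}\Big[\inf_{v\in V_Q}\fint_{B_Q}\frac{|f-v|}{\ell(Q)}\,d\mu\Big]^2\one_Q\bigg\}^{1/2}\bigg\|_p.$$
Here each $V_Q$ is a space of Lipschitz functions, of dimension at most $N$, which does not depend on $f$. This addresses the two questions of \cite{hy} mentioned in the introduction, although with different approximating classes.
\end{remark}

\section{Isomorphic structure and sharpness of the Poincar\'e exponent}\label{s6}

We first derive Corollary \ref{iso} by the decomposition method of Pe\l czy\'nski (see \cite{ak}). It says that a complemented subspace of $L^p(0,1)$ which contains a complemented copy of $L^p(0,1)$ is isomorphic to $L^p(0,1)$.

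\begin{proof}[Proof of Corollary \ref{iso}]
By the Fefferman--Stein inequality, $\sq$ is complemented in $L^p(\mu;\ell^2)\cong L^p(0,1)$. By Theorem \ref{mr}, $\hm$ is thus isomorphic to a complemented subspace of $L^p(0,1)$. The same holds for $M^{1,p}(\cx)$, because it is a retract of $\ell^p(\hm)$. Indeed, $f\mapsto\{\phi_Qf\}_{Q\in\cd_0}$ has the bounded left inverse
$$\{F^Q\}_{Q\in\cd_0}\mapsto\sum_{Q\in\cd_0}\zeta_Q\Big[F^Q-\fint_{B_Q\setminus\frac12B_Q}F^Q\,d\mu\Big],$$
where $\zeta_Q$ is a Lipschitz cutoff between $\frac12B_Q$ and $B_Q$.

By Burkholder's inequality, the Haar expansion shows that $\sq$ contains a complemented copy of $L^p(\mu)$. It remains to find a complemented copy of $\sq$ in both Sobolev spaces. Enumerate the pairs $(Q,i)$ by $l\in\nn$, with cubes $Q_l$, and let
$$u_l:=\sum_{R\in\cd_{n_l},\,R\subset Q_l}\max\{0,\ell(R)/3-d(\cdot,x_R)\}.$$
Then $|\nabla u_l|\ls\one_{Q_l}$ and, by \eqref{max}, $\|\nabla u_l\|_2^2\sim\mu(Q_l)$. As $n_l\to\infty$, $u_l\to0$ uniformly, and hence $\nabla u_l\to0$ weakly in $L^2$. We can therefore choose inductively $n_l$ and increasing $k_l\ge k(Q_l)$ such that, with $\xi_l:=(\mathbb E_{k_{l+1}}-\mathbb E_{k_l})\nabla u_l$, the norms of $u_l$ and of $\nabla u_l-\xi_l$ in $L^2\cap L^p$ tend to $0$ as fast as we wish.

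The $\xi_l$ are martingale differences with $|\xi_l|\ls\one_{Q_l}$. By Burkholder's inequality,
$$\Big\|\sum_l\frac{\lambda_l}{\ell(Q_l)}\xi_l\Big\|_r\ls\|\mathcal S\lambda\|_r\quad\text{for any }r\in(1,\infty).$$
By this, Lemma \ref{known}(ii), and Lemma \ref{atom}, $U\lambda:=\sum_l\lambda_lu_l/\ell(Q_l)$ is bounded from $\sq$ to $M^{1,p}(\cx)$. By the case $r=p'$ and duality, the operator
$$U'f:=\Big\{\frac{\ell(Q_l)}{\|\xi_l\|_2^2}\int\nabla f\cdot\xi_l\,d\mu\Big\}_l$$
satisfies $\|U'f\|_{\sq}\ls\|\nabla f\|_p\ls\|f\|_{\hm}$ on $\hm\cap\dot M^{1,2}(\cx)$, which is dense by Theorem \ref{mr}. Since the $\xi_l$ are orthogonal, $U'U$ is as close to the identity as we wish. Hence, $U'U$ is invertible, and the range of $U$ is the required complemented copy.
\end{proof}

Our example for Theorem \ref{sharp} is a variant of the constructions of Laakso \cite{la} and Schioppa \cite{sc}.

\begin{proof}[Proof of Theorem \ref{sharp}]
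Fix $t\in(2,\min\{q,3\})$ and a compact Ahlfors $(3-t)$-regular set $Z\subset\{1/2\}\times[0,1]^2$. For $k\in\nn$, let $Z_k:=2^{-k}(Z+\zz^3)$ and $\rho_k:={\rm dist}(\cdot,Z_k)\le2^{1-k}$. The first coordinate shows that ${\rm dist}(Z_k,Z_l)\ge2^{-l-1}$ for $l>k$. Let $\Sigma:=\{-1,1\}^{\nn}$ carry the uniform probability measure, and define
$$\pi:\rr^3\times\Sigma\to\rr^3\oplus_\infty c_0,\qquad\pi(x,e):=\left(x,\{e_k\rho_k(x)\}_{k\in\nn}\right).$$
Let $\cx$ be the image of $\pi$, which is closed, and let $\mu$ be the image of the product measure. Each map $\pi(\cdot,e)$ is an isometric embedding.

We first check the doubling property. Let $I(x,r):=\{k:\rho_k(x)<r\}$ and
$$U_r:=B(x,r)\times\{e'\in\Sigma:e_k'=e_k\text{ for all }k\notin I(x,r)\}.$$
Then $U_{r/3}\subset\pi^{-1}(B(\pi(x,e),r))\subset U_r$. The set $I(x,r)$ contains all $k$ with $2^{-k}<r/2$, and at most one $k$ with $2^{-k}\ge4r$. Thus, balls of radius $r$ have measure comparable to $r^3\min\{r,1\}$.

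Next, we check the Poincar\'e inequality. Let $f$ be Lipschitz, $F:=f\circ\pi$, and let $\tau_k$ change the sign of $e_k$. Then $F-F\circ\tau_k$ vanishes on $Z_k\times\Sigma$. Since $3-t>3-q$, the set $Z_k$ has uniformly positive relative $q$-capacity in balls centered on it of radius at most $C2^{-k}$. By the capacitary Poincar\'e inequality in $\rr^3$ (see \cite{ma}), for any $k\in I(x,r)$,
$$\|F-F\circ\tau_k\|_{L^q(U_r)}\ls\min\{r,2^{-k}\}\|\nabla_xF\|_{L^q(U_{Cr})}.$$
The factors on the right sum, over $k\in I(x,r)$, to at most $Cr$. Averaging over these signs one at a time, we see that $F$ is within $Cr\|\nabla_xF\|_{L^q(U_{Cr})}$, in $L^q(U_r)$, of its average over all of them. On $U_r$ this average depends only on the Euclidean variable, so the Euclidean Poincar\'e inequality applies to it. Since $|\nabla_xF|\le(\lip f)\circ\pi$, we conclude that $\cx$ is a $q$-PI space.

Finally, let $n\in\nn$ be large, $\ez:=2^{-n}$, $L:=\lfloor\ez^{-t}\rfloor$, and $\mathcal K:=\{n,2n,\dots,Ln\}$. Let $\chi$ be a Lipschitz cutoff between $[0,1]^3$ and $[-1,2]^3$. For $k\in\mathcal K$, define a Lipschitz function $\varphi_k$ on $\cx$ by
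$$\varphi_k(\pi(x,e)):=\chi(x)e_k\min\{\rho_k(x),\ez2^{-k}\}.$$
Let $A_k$ be the union of the Euclidean dyadic cubes of side $2^{-k-n}$ that meet $\{\rho_k\le\ez2^{-k}\}$. It has density at most $C\ez^t$ and depends only on the binary digits $k+1,\dots,k+n$. Hence, the sets $A_k$, $k\in\mathcal K$, are independent in each unit cube, and $\sum_k\one_{A_k}$ has bounded moments of each order there.

For any signs, the function $f:=\sum_k\pm\varphi_k$ satisfies $|f|\ls1$ and, almost everywhere, $(\lip f)\circ\pi\ls1+\sum_k\one_{A_k}$. By the $q$-Poincar\'e inequality, $C\{\cm[(\lip f)^q]\}^{1/q}$ is a Haj\l asz gradient of $f$, and it is bounded in $L^{2q}(\mu)$. Since $f$ is supported in a fixed ball, we can localize this gradient as in the proof of Lemma \ref{atom}. Thus, $\|f\|_{\dot M^{1,2}(\cx)}\ls1$.

On the other hand, let $g$ be a Haj\l asz gradient of $\varphi_k$. For almost every $(x,e)$ with $x\in[0,1]^3\setminus A_k$,
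$$2\ez2^{-k}\le2\rho_k(x)\left[g(\pi(x,e))+g(\pi(x,\tau_ke))\right].$$
Hence, $\|\varphi_k\|_{\dot M^{1,2}(\cx)}\gtrsim\ez$. If $\dot M^{1,2}(\cx)$ were isomorphic to a Hilbert space, averaging over the signs would give $L\ez^2\ls1$. Since $t>2$, this is false for large $n$, and Theorem \ref{sharp} follows.
\end{proof}

\end{document}
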